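\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\per}{\opname{per}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Exceptional pairs and algebras with two simple modules]{Exceptional pairs and stratifications of algebras with two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Yang proved that a finite-dimensional $k$-algebra with two simple modules is derived equivalent to a quasi-hereditary algebra whenever its derived category is stratified by copies of $k$. We give a short proof, in which the long exact sequences of one triangle replace differential graded algebras and Hochschild cohomology. The proof allows arbitrary division algebras as factors. It follows that, over any field, an algebra of finite global dimension with two simple modules is derived simple or derived equivalent to a quasi-hereditary algebra.
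\end{abstract}

\maketitle

\section{Introduction}

The quasi-hereditary algebras of Cline, Parshall and Scott \cite{CPS} are built from division algebras along a chain of ideals. Such a chain gives rise to a stratification of the derived category by the same division algebras. Since derived equivalences preserve stratifications, Liu and Yang \cite{LY} raised the following question.

\begin{question}\label{q}
Does a stratification of the derived category by division algebras force a finite-dimensional algebra to be derived equivalent to a quasi-hereditary one?
\end{question}

Kalck \cite{Kalck} found a counterexample with three simple modules. For two simple modules, the main theorem of \cite{LY} says that the answer is yes if every factor is the base field. We give an elementary proof of that theorem, which also works for all other division algebras.

\begin{theorem}[=\ref{t:main}]\label{t:intro1}
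Let $A$ be a finite-dimensional algebra over a field $k$, with two isomorphism classes of simple modules. Suppose that the derived category of $A$ has a stratification whose simple factors are division algebras, for instance copies of $k$. Then some quasi-hereditary algebra is derived equivalent to $A$.
\end{theorem}

The stratification provides a full exceptional pair $(E,F)$. As in \cite{LY}, the key point is that $\Hom(E,F[p])$ is non-zero for at most two consecutive integers $p$. Liu and Yang prove this by replacing the differential graded endomorphism algebra of $E\oplus F$ with a graded Kronecker algebra, computing its Hochschild cohomology from a bimodule resolution, and invoking the derived invariance of Hochschild cohomology. We read it off from the triangle which decomposes the free module $A$ with respect to $(E,F)$, by recording the degrees in which each term has cohomology (Proposition~\ref{p:degrees}). One further cone then yields the required tilting complex.

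The next consequence was obtained in \cite{LY} for algebraically closed fields.

\begin{theorem}[=\ref{t:dichotomy}]\label{t:intro2}
Over any field, a finite-dimensional algebra of finite global dimension with two simple modules is derived simple or derived equivalent to a quasi-hereditary algebra.
\end{theorem}

Our contribution is the proof of Proposition~\ref{p:degrees}. The two lemmas used with it are known in substance, and we prove them for completeness. Lemma~\ref{l:strat} is a special case of results of Angeleri H\"ugel, Koenig, Liu and Yang \cite{AKLY}. Lemma~\ref{l:ext} is the standardization of Dlab and Ringel \cite{DR}, as applied to exceptional sequences by Hille and Perling \cite{HP}.

Two other sources are closely related. When both factors are $k$, the bound on degrees also follows from the Serre dimensions of graded Kronecker algebras, see \cite{EL} and \cite[Section 8]{Elagin}. That route again passes through a differential graded algebra, and computes all tensor powers of its Serre bimodule. Moreover, as reported by Volkov \cite[Section 1]{Volkov}, Dubnov \cite{Dubnov} had shown before \cite{LY} that an algebra whose derived category is generated by an exceptional pair is derived equivalent to a quasi-hereditary algebra. We know that paper only through Volkov's account, and so cannot compare with its proof.

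Section~\ref{s:prelim} contains the two lemmas and Section~\ref{s:main} the proofs of the theorems. An example in Section~\ref{s:example} shows that the bound on degrees is sharp.

\smallskip

We fix a field $k$. Algebras and functors are $k$-linear, and modules are right modules.

\section{Preliminaries}\label{s:prelim}

This section explains how a stratification leads to an exceptional pair, and how a suitable exceptional pair leads to a quasi-hereditary algebra.

\subsection{Derived category}

For an algebra $A$, we write $\cd(A)$ for the unbounded derived category of all $A$-modules and put $\Hom^*(X,Y)=\bigoplus_{p\in\Z}\Hom(X,Y[p])$. Thus $\Hom^*(A,X)=H^*(X)$. Let $\thick(X)$ be the thick subcategory generated by $X$, and let $\per A=\thick(A)$. We use two standard results, due to Neeman, Rickard and Keller \cite{Neeman,Rickard,Keller}.
\begin{itemize}
\item[(D1)] The objects of $\per A$ are the compact objects of $\cd(A)$. If $X$ is compact and $\Hom^*(X,Y)\neq0$ for all $Y\neq0$, then $\thick(X)=\per A$.
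\item[(D2)] If $\thick(T)=\per A$ and $\Hom(T,T[p])=0$ for all $p\neq0$, then $\End(T)$ is derived equivalent to $A$.
\end{itemize}

Suppose that $A$ is finite-dimensional. Let $\cd^b(A)\supseteq\per A$ consist of the objects with finite-dimensional total cohomology. The group $K_0(\cd^b(A))$ is free, and its rank $r(A)$ is the number of simple $A$-modules up to isomorphism. For $X\in\per A$ and $Y\in\cd^b(A)$ the space $\Hom^*(X,Y)$ is finite-dimensional, since this holds for $X=A$.

\subsection{Recollement and stratification}

Let $A,B,C$ be algebras. A \emph{recollement} \cite{BBD} consists of triangle functors
\begin{equation}\label{eq:rec}
\xymatrix{\cd(B)\ar[rr]|{i_*}&&\cd(A)\ar[rr]|{j^*}\ar@/^15pt/[ll]|{i^!}\ar@/_15pt/[ll]|{i^*}&&\cd(C)\ar@/^15pt/[ll]|{j_*}\ar@/_15pt/[ll]|{j_!}}
\end{equation}
of which we need the following properties. Both $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, $i_*$ and $j_!$ are fully faithful, $j^*i_*=0$ and $i^*j_!=0$, and every $X\in\cd(A)$ lies in a triangle
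\begin{equation}\label{eq:can}
j_!j^*X\longrightarrow X\longrightarrow i_*i^*X\longrightarrow j_!j^*X[1].
\end{equation}

A non-zero algebra $A$ is \emph{derived simple} if there is no recollement \eqref{eq:rec} with $B$ and $C$ both non-zero. \emph{Stratifications} are defined recursively. If $A$ is derived simple, its stratification has $A$ as its only \emph{simple factor}. Otherwise a stratification of $\cd(A)$ is a recollement \eqref{eq:rec} with $B,C\neq0$, together with stratifications of $\cd(B)$ and $\cd(C)$, whose simple factors it inherits.

\begin{lemma}\label{l:strat}
Let $A$ be finite-dimensional, and suppose that $\cd(A)$ has a stratification with $n$ simple factors, all of them division algebras. Then $\per A=\cd^b(A)$ and $r(A)=n$. If $n>1$ and \eqref{eq:rec} is the first recollement, then $B$ and $C$ are finite-dimensional, and $i^*,i_*,j_!,j^*$ restrict to the categories $\cd^b$.
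\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the algebra $A$ is a division algebra, and every object of $\cd^b(A)$ is a finite direct sum of shifts of $A$. Let $n>1$ and $X\in\cd^b(A)$. The functors $j^*$ and $i_*$ have right adjoints, so they preserve direct sums. Hence $j_!$ and $i^*$ preserve compact objects.

In particular, $C\cong\End(j_!C)$ is finite-dimensional. By induction $\cd^b(C)=\per C$, so $j_!$ maps $\cd^b(C)$ into $\per A$. Since $H^*(j^*X)\cong\Hom^*(j_!C,X)$ is finite-dimensional, we get $j^*X\in\cd^b(C)$ and $j_!j^*X\in\per A$. Now \eqref{eq:can} shows that $i_*i^*X\in\cd^b(A)$ and, for $X=A$, that $i_*i^*A\in\per A$.

For $Y\neq0$ in $\cd(B)$ we have $\Hom^*(i^*A,Y)\cong H^*(i_*Y)\neq0$. So $B\in\thick(i^*A)$ by (D1), and therefore $i_*B\in\per A$. Thus $B\cong\End(i_*B)$ is finite-dimensional, and by induction $i_*$ maps $\cd^b(B)=\per B$ into $\per A$. Since $H^*(i^*X)\cong\Hom^*(i_*B,i_*i^*X)$ is finite-dimensional, we get $i^*X\in\cd^b(B)$ and $i_*i^*X\in\per A$. Hence $X\in\per A$ by \eqref{eq:can}.

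Finally, $(i^*,j^*)$ and $(i_*,j_!)$ induce mutually inverse maps between $K_0(\cd^b(A))$ and $K_0(\cd^b(B))\oplus K_0(\cd^b(C))$. So $r(A)=r(B)+r(C)=n$.
\end{proof}

\subsection{Exceptional pairs}\label{ss:pairs}

Let $A$ be finite-dimensional. Two objects $E,F$ of $\cd^b(A)$ form a \emph{full exceptional pair} $(E,F)$ if the following hold.
\begin{itemize}
\item[(E1)] $\End(E)$ and $\End(F)$ are division algebras, and both $\Hom(E,E[p])$ and $\Hom(F,F[p])$ vanish for $p\neq0$.
\item[(E2)] $\Hom^*(F,E)=0$.
\item[(E3)] Every $X\in\cd^b(A)$ lies in a triangle $F'\to X\to E'\to F'[1]$, where $E'$ is a finite direct sum of shifts of $E$ and $F'$ is a finite direct sum of shifts of $F$.
\end{itemize}
These conditions still hold if $E$ and $F$ are shifted independently. The duality $D=\Hom_k(?,k)$ between $\cd^b(A)$ and $\cd^b(A^{\mathrm{op}})$ turns $(E,F)$ into a full exceptional pair $(DF,DE)$, and
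\begin{equation}\label{eq:dual}
\Hom(DF,(DE)[p])\cong\Hom(E,F[p])\qquad\text{for all }p\in\Z.
\end{equation}

\begin{corollary}\label{c:pair}
In the situation of Lemma~\ref{l:strat}, if $r(A)=2$, then $\cd^b(A)$ has a full exceptional pair.
\end{corollary}

\begin{proof}
We have $n=2$, so $B$ and $C$ are division algebras. Take $E=i_*B$ and $F=j_!C$. Then (E1) holds by full faithfulness, (E2) holds because $j^*i_*=0$, and \eqref{eq:can} is the triangle required in (E3).
\end{proof}

\subsection{Quasi-hereditary algebras from exceptional pairs}

Let $\Gamma$ be a finite-dimensional algebra. An ideal $\Gamma e\Gamma$, with $e$ idempotent, is a \emph{heredity ideal} if it is a projective right module and $e\Gamma e$ is semisimple. One calls $\Gamma$ \emph{quasi-hereditary} if it has ideals $0=J_0\subseteq\dots\subseteq J_s=\Gamma$ with each $J_i/J_{i-1}$ a heredity ideal of $\Gamma/J_{i-1}$.

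\begin{lemma}\label{l:ext}
Let $A$ be finite-dimensional with $\per A=\cd^b(A)$. If there is a full exceptional pair $(E,F)$ with $\Hom(E,F[p])=0$ for $p\neq0,1$, then $A$ is derived equivalent to a quasi-hereditary algebra.
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_m$ spanning $\Hom(E,F[1])$ over $k$, with $u_1=0$. They are the components of a morphism $u$, which we complete to a triangle
\begin{equation}\label{eq:T}
F^m\longrightarrow T\overset{\pi}{\longrightarrow}E\overset{u}{\longrightarrow}F^m[1].
\end{equation}
Since $u_1=0$, the object $F$ is a direct summand of $T$. So $\thick(T)$ contains $F$ and $E$, and equals $\per A$ by (E3).

By (E2), composition with $\pi$ is a bijection $\Hom(E,E[p])\to\Hom(T,E[p])$ for all $p$. Consider also the exact sequence
\[
\Hom(F^m[1],F[p])\to\Hom(E,F[p])\to\Hom(T,F[p])\to\Hom(F^m,F[p]).
\]
For $p\neq0$ its last term is zero and its first map is surjective: for $p=1$ by the choice of $u$, and otherwise because the target vanishes. Thus $\Hom(T,E[p])$ and $\Hom(T,F[p])$ vanish for $p\neq0$, and hence so does $\Hom(T,T[p])$. By (D2), the algebra $\Gamma=\End(T)$ is derived equivalent to $A$.

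Applying $\Hom(T,?)$ to \eqref{eq:T} now gives an exact sequence of right $\Gamma$-modules
\[
0\longrightarrow\Hom(T,F)^m\longrightarrow\Gamma\longrightarrow\Hom(T,E)\longrightarrow0.
\]
Let $e\in\Gamma$ be the projection onto the summand $F$, and let $J=\{\gamma\in\Gamma\mid\pi\gamma=0\}$. The sequence shows that $J\cong(e\Gamma)^m$ is projective and that its elements factor through $F^m$, so $J\subseteq\Gamma e\Gamma$. The reverse inclusion follows from $\Hom(F,E)=0$. As $e\Gamma e\cong\End(F)$ is a division algebra, $J$ is a heredity ideal. The rule $\pi\gamma=\bar\gamma\pi$ defines a surjective algebra homomorphism $\Gamma\to\End(E)$, $\gamma\mapsto\bar\gamma$, with kernel $J$. So $\Gamma/J$ is a division algebra, and the chain $0\subseteq J\subseteq\Gamma$ shows that $\Gamma$ is quasi-hereditary.
\end{proof}

\section{The main results}\label{s:main}

We show that, up to a shift, every full exceptional pair satisfies the vanishing condition of Lemma~\ref{l:ext}. Theorems~\ref{t:intro1} and~\ref{t:intro2} then follow.

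\subsection{Exceptional pairs: the degrees of morphisms}

For $0\neq X\in\cd^b(A)$, the \emph{width} $w(X)$ is the difference between the highest and the lowest degree in which $X$ has non-zero cohomology. It is unchanged by shifts and by $D$.

\begin{proposition}\label{p:degrees}
Let $A$ be a finite-dimensional algebra and $(E,F)$ a full exceptional pair in $\cd^b(A)$. Then there is an integer $c$ such that $\Hom(E,F[p])=0$ for all $p\neq c,c+1$.
\end{proposition}

\begin{proof}
By \eqref{eq:dual} we may replace $(E,F)$ with $(DF,DE)$ and $A$ with $A^{\mathrm{op}}$. So we may assume that $w(F)\leq w(E)$. Put $w=w(E)$, and shift $E$ and $F$ so that each has its highest non-zero cohomology in degree $0$. Then both have their cohomology in the interval $[-w,0]$, and $H^0(E)$, $H^{-w}(E)$ and $H^0(F)$ are non-zero. We prove the assertion with $c=0$.

By (E3) there is a triangle
\begin{equation}\label{eq:A}
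F'\longrightarrow A\longrightarrow E'\longrightarrow F'[1].
\end{equation}
By (E1), a shift $E[-p]$ occurs in the direct sum $E'$ precisely when $\Hom(E',E[-p])\neq0$. Note that the highest cohomology of $E[-p]$, and of $F[-p]$, is in degree $p$.

\smallskip
\emph{Step 1: $E$ and $E[-w]$ occur in $E'$, and $H^i(E')=0$ for $i>w$.} By \eqref{eq:A} and (E2),
\[
\Hom(E',E[-p])\cong\Hom(A,E[-p])=H^{-p}(E).
\]
So $E[-p]$ occurs for $p=0$ and $p=w$, and does not occur for $p>w$.

\smallskip
\emph{Step 2: if $F[-q]$ occurs in $F'$, then $0\leq q\leq w+1$.} The middle term of the exact sequence
\[
H^{q-1}(E')\longrightarrow H^q(F')\longrightarrow H^q(A)
\]
is non-zero, so $q\leq w+1$ by Step 1. By \eqref{eq:A} and (E2) we also have $\Hom(F[-q],A)\cong\Hom(F[-q],F')\neq0$. A complex with cohomology only in negative degrees has no non-zero morphism to a module, so $q\geq0$.

\smallskip
\emph{Step 3: $\Hom(E',F[i])=0$ for $i\notin[-w,1]$.} Consider the exact sequence
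\[
\Hom(F'[1],F[i])\longrightarrow\Hom(E',F[i])\longrightarrow\Hom(A,F[i])=H^i(F).
\]
By (E1) and Step 2, the left term vanishes unless $i=1-q$ with $0\leq q\leq w+1$, that is, unless $i\in[-w,1]$. The right term vanishes unless $i\in[-w,0]$.

\smallskip
Now suppose that $\Hom(E,F[p])\neq0$. Both $E$ and $E[-w]$ are summands of $E'$, so $\Hom(E',F[i])\neq0$ for $i=p$ and for $i=p-w$. Step 3 gives $p\leq1$ and $p-w\geq-w$. Hence $p$ is $0$ or $1$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{t:main}
Let $A$ be a finite-dimensional $k$-algebra with $r(A)=2$. If $\cd(A)$ has a stratification whose simple factors are division algebras, then $A$ is derived equivalent to a quasi-hereditary algebra.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:strat} and Corollary~\ref{c:pair}, we have $\per A=\cd^b(A)$, and this category has a full exceptional pair $(E,F)$. With $c$ as in Proposition~\ref{p:degrees}, Lemma~\ref{l:ext} applies to the pair $(E,F[c])$.
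\end{proof}

For the dichotomy, and only there, we quote \cite[Theorem I]{AKLY}. It states that if $A$ is finite-dimensional in a recollement \eqref{eq:rec}, then so are $B$ and $C$, that $r(A)=r(B)+r(C)$, and that the global dimension of $A$ is finite if and only if those of $B$ and $C$ are.

\begin{theorem}\label{t:dichotomy}
Let $A$ be a finite-dimensional $k$-algebra of finite global dimension with $r(A)=2$. If $A$ is not derived simple, then it is derived equivalent to a quasi-hereditary algebra.
\end{theorem}

\begin{proof}
Take a recollement \eqref{eq:rec} with $B,C\neq0$. By the quoted theorem, $B$ and $C$ are finite-dimensional, have finite global dimension, and have one simple module each. Up to Morita equivalence they are local. Over a finite-dimensional local algebra, a map between non-zero free modules with entries in the radical is never injective, so finite minimal projective resolutions have length zero. Hence $B$ and $C$ may be taken to be division algebras, and Theorem~\ref{t:main} applies.
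\end{proof}

\section{An example}\label{s:example}

Let $A$ be given by the quiver $1\rightleftarrows2$ with one path of length two as its relation. Number the vertices so that the projective modules $P_1$ and $P_2$ are uniserial with composition factors $S_1,S_2$ and $S_2,S_1,S_2$, read from the top. The global dimension is $2$. We have $\End(P_1)=k$, and the spaces $\Hom(P_1,P_2)$ and $\Hom(P_2,P_1)$ are spanned by maps $a$ and $b$ with $ba=0$ and $ab\neq0$.

The cone of $a$ is $S_2$. Let $R$ be the cone of $b$, so that $H^{-1}(R)\cong P_1$ and $H^0(R)\cong S_1$. Each of the pairs $(S_2,P_1)$ and $(P_1,R)$ generates $\cd^b(A)$ as a triangulated category. Given (E1) and (E2), this is equivalent to (E3), see \cite[Section 3]{Bondal}.

The resolution $P_1\to P_2$ of $S_2$ shows that $(S_2,P_1)$ satisfies (E1) and (E2). The space $\Hom^*(S_2,P_1)$ is the cohomology of the zero map $\Hom(P_2,P_1)\to\End(P_1)$, so it is non-zero in degrees $0$ and $1$. Both degrees in Proposition~\ref{p:degrees} can therefore occur.

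For the second pair, composition with $b$ is a bijection $\End(P_1)\to\Hom(P_2,P_1)$, so $\Hom^*(R,P_1)=0$. Hence $\Hom^*(R,R)\cong\Hom^*(R,P_2[1])$. This is the cohomology of the injection $\Hom(P_1,P_2)\to\End(P_2)$, and is one-dimensional. Thus $(P_1,R)$ is a full exceptional pair, with widths $0$ and $1$. Both objects have their highest cohomology in degree $0$, yet $\Hom(P_1,R[p])\neq0$ exactly for $p=-1,0$. So the reduction to $w(F)\leq w(E)$ in the proof of Proposition~\ref{p:degrees} is needed to obtain $c=0$.

\end{document}
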